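\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb}
\newcommand\RR{\mathbb R}
\newcommand\fa{\mathfrak a}
\newcommand\fd{\mathfrak d}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fk{\mathfrak k}
\newcommand\fl{\mathfrak l}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\fz{\mathfrak z}
\newcommand\G{{\rm G}_{2(2)}}
\newcommand\g{\mathfrak g_{2(2)}}
\newcommand\eps{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\ip{\langle\cdot\,,\cdot\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{span}
\newcommand\proof{\noindent{\sl Proof. }}
\newcommand\qed{\hspace*{\fill}$\Box$\par\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{de}[theo]{Definition}
\newtheorem{re}[theo]{Remark}
\newtheorem{co}[theo]{Corollary}
\newtheorem{lm}[theo]{Lemma}

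\begin{document}
\title{The five indecomposable symmetric spaces\\ with $\G$-structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof of Kath's classification of the indecomposable symmetric
spaces of signature $(4,3)$ with a parallel $\G$-structure. The proof also
corrects the result: the real parameter in the original list can be removed, and
exactly five simply-connected spaces remain.
\end{abstract}

\section{Introduction}

A parallel ${\rm G}_2$-structure forces the Ricci tensor to vanish. Among
Riemannian symmetric spaces this leaves only the flat ones. For the split form
$\G$ there are non-flat examples, and the indecomposable ones were classified by
Kath \cite[Theorem~6.8]{K}. Her list consists of two families, each depending on
a real parameter $t$, and three further spaces.

We first fix notation. Let $V=\RR^7$ have the basis $e_1,\dots,e_7$, the dual
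basis $\sigma^1,\dots,\sigma^7$, and the scalar product of signature $(4,3)$
whose non-zero entries are $\la e_i,e_{i+4}\ra=1$ for $i=1,2,3$ and
$\la e_4,e_4\ra=-1$. Then $\G$ is the stabiliser of the 3-form
\[
\omega_0=\sqrt2(\sigma^{127}+\sigma^{356})
-\sigma^4\wedge(\sigma^{15}+\sigma^{26}-\sigma^{37}),
\]
and $\g$ is its Lie algebra. We use two classical facts about this group.
\begin{itemize}
\item[(G1)] $\G$ is a 14-dimensional subgroup of ${\rm SO}(V)$ and is transitive
on the isotropic lines of $V$, see \cite[Sections 1 and 2]{FK}.
\item[(G2)] An algebraic curvature tensor on $V$ with values in $\g$ is
Ricci-flat. This is Bonan's theorem \cite{Bo}. It is a linear statement, so it
passes from the compact form to the split form by complexification.
\end{itemize}

The proof in \cite{K} combines spinors with the theory of quadratic extensions
of Kath and Olbrich \cite{KO}. It needs the canonical isotropic ideal, a version
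of quadratic cohomology adapted to the cross product, and parts of earlier
classifications of symmetric triples and of nilpotent metric Lie algebras. We
know of no other proof. The later papers \cite{FK,BFK} on holonomy algebras in
$\g$ quote the result.

The purpose of this paper is to derive the classification from (G1), (G2) and
textbook Lie theory. No result of \cite{K} or \cite{KO} and no classification of
holonomy algebras is assumed. One clause of \cite[Theorem~6.8]{K} turns out to be
false: different values of $t$ do not give different spaces. We prove all the
other assertions of that theorem, and we show that each of the two families is a
single isomorphism class. An explicit isomorphism is given in Remark~\ref{Rt}.

Following \'E.~Cartan, we describe a symmetric space by its curvature tensor.
This approach was used for hyper-K\"ahler symmetric spaces by Alekseevsky and
Cort\'es \cite{AC} and by Bezvitnaya \cite{Bz}. We regard the curvature as a
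quadratic polynomial $R\in S^2\g$, namely the inverse of the invariant scalar
product on the holonomy algebra $\fh$. Our first step is the same as in
\cite{K}: by Ricci-flatness, $\fh$ consists of nilpotent elements. So it lies in
the six-dimensional span of the positive root vectors. Two coefficients of the
Bianchi identity then show that $\fh$ is abelian and is conjugate into the
Heisenberg subalgebra of $\g$. There the Bianchi identity is an equation between
two bivectors in a three-dimensional space, and solving it gives the five normal
forms
\[
2X_3X_6\pm X_5^2,\qquad \sqrt2\,X_4X_6\pm X_5^2,\qquad \sqrt2\,X_4X_6,
\]
where the $X_i$ are root vectors. In Section~\ref{Sfinal} we match these with the
list in \cite{K} and state the theorem.

\section{Root vectors of $\g$}\label{Sroot}

This section collects standard formulas. They appear in other notation in
\cite[Section~2]{K} and \cite[Section~2]{FK}. We identify $\bigwedge^2V$ with
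$\mathfrak{so}(V)$ by $(u\wedge v)w=\la u,w\ra v-\la v,w\ra u$, so that
$[X,u\wedge v]=Xu\wedge v+u\wedge Xv$. We write $e_{ij}=e_i\wedge e_j$, and
similarly for longer products. Consider the following elements, each listed with
its non-zero values on the basis:
\[
\begin{array}{l@{\quad}l}
X_1=e_{36}+\sqrt2e_{14}:& e_2\mapsto-e_3,\ e_4\mapsto\sqrt2e_1,\
   e_5\mapsto\sqrt2e_4,\ e_7\mapsto e_6,\\
X_2=e_{52}:& e_1\mapsto e_2,\ e_6\mapsto-e_5,\\
X_3=e_{35}-\sqrt2e_{24}:& e_1\mapsto-e_3,\ e_4\mapsto-\sqrt2e_2,\
   e_6\mapsto-\sqrt2e_4,\ e_7\mapsto e_5,\\
X_4=e_{12}+\sqrt2e_{34}:& e_4\mapsto\sqrt2e_3,\ e_5\mapsto e_2,\
   e_6\mapsto-e_1,\ e_7\mapsto\sqrt2e_4,\\
X_5=e_{13}:& e_5\mapsto e_3,\ e_7\mapsto-e_1,\\
X_6=e_{23}:& e_6\mapsto e_3,\ e_7\mapsto-e_2.
\end{array}
\]
Their non-zero brackets are
\begin{equation}\label{Ebr}
\begin{gathered}
{}[X_1,X_2]=X_3,\qquad [X_1,X_3]=2X_4,\qquad [X_1,X_4]=-3X_5,\\
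{}[X_2,X_5]=X_6,\qquad [X_3,X_4]=3X_6.
\end{gathered}
\end{equation}
The generators $X_1$ and $X_2$ annihilate $\omega_0$, so
$\fn:=\Span\{X_1,\dots,X_6\}$ is a subalgebra of $\g$. The coordinates of
elements $X,Y,C\in\fn$ are denoted by $x_i,y_i,c_i$. We put
\[
\fk:=\{X\in\fn\mid x_1=0\},\qquad \fm:=\{X\in\fn\mid x_2=0\},\qquad
\fz:=\Span\{X_5,X_6\}.
\]
Note that $\fk$ is a five-dimensional Heisenberg algebra with centre $\RR X_6$.

The group $\G$ contains the torus of matrices
\[
D(p,q)=\diag\big(p,\,q,\,pq,\,1,\,p^{-1},\,q^{-1},\,(pq)^{-1}\big),
\qquad p,q\in\RR\setminus\{0\},
\]
which multiply $X_1,\dots,X_6$ by $p,\ q/p,\ q,\ pq,\ p^2q,\ pq^2$. It also
contains the involution $\tau$ that exchanges $e_i$ with $e_{i+4}$ for $i=1,2,3$
and sends $e_4$ to $-e_4$. The elements $\bar X_i:=\tau X_i\tau$ have the inverse
weights. Since $\dim\g=14$, the $X_i$, the $\bar X_i$ and the Lie algebra of the
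torus span $\g$. For $i=1,2$ let $S_i\subset\G$ be the connected subgroup whose
Lie algebra $\mathfrak s_i$ is generated by $X_i$ and $\bar X_i$. Finally, put
\[
P:=\Span\{e_2,e_3\},\qquad W:=\Span\{e_1,e_4,e_5\}.
\]

\begin{lm}\label{LS}
\begin{enumerate}
\item $S_1$ preserves $P$, $W$, $\fk$ and $X_6$. It is transitive on the lines of
$P$ and on the isotropic lines of $W$.
\item $S_2\cong{\rm SL}(2,\RR)$ fixes $X_4$ and acts by the standard
representation on each of the planes $\Span\{X_1,X_3\}$ and $\fz$.
\item The annihilator of $e_3$ in $\g$ is $\mathfrak s_2\ltimes\fm$.
\end{enumerate}
\end{lm}
\proof 1. The table shows that $X_1$ and $\bar X_1$ generate $\mathfrak{sl}(P)$
on $P$ and $\mathfrak{so}(W)\cong\mathfrak{so}(2,1)$ on $W$. Moreover, $S_1$
commutes with $D(1,2)$, and $\fk$ is the sum of the eigenspaces of $D(1,2)$ in
$\g$ with eigenvalue greater than one.

2. $S_2$ consists of the block matrices $\diag(T,1,1,(T^\top)^{-1},1)$ with
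$T\in{\rm SL}(2,\RR)$. The claim follows from the expressions for the $X_i$ as
bivectors.

3. The vector $e_3$ is annihilated by $\fn$ and $\bar X_2$, and $D(p,q)$
multiplies it by $pq$. The elements
$\bar X_1,\bar X_3,\bar X_4,\bar X_5,\bar X_6$ send it to
$e_2,\,e_1,\,-\sqrt2e_4,\,-e_5,\,-e_6$. \qed

\section{Symmetric triples and curvature tensors}

\subsection{The curvature as a quadratic polynomial}

A \emph{symmetric triple} $(\fg,\theta,\ip)$ is a Lie algebra $\fg$ with an
invariant non-degenerate scalar product and an isometric involutive automorphism
$\theta$, whose eigenspaces $\fg_\pm$ satisfy $[\fg_-,\fg_-]=\fg_+$. It is
\emph{indecomposable} if it is not the direct sum of two non-zero triples. A
\emph{$\G$-structure} on it is a $\fg_+$-invariant 3-form $\omega$ on $\fg_-$ that
corresponds to $\omega_0$ under some isometry $\fg_-\cong V$. Isomorphisms are
required to preserve all the data under consideration. Symmetric triples
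correspond to simply-connected pseudo-Riemannian symmetric spaces \cite{CP}. Here
$\fg$ is the Lie algebra of the transvection group, $\fg_+$ is the holonomy
algebra, and $\omega$ corresponds to a parallel $\G$-structure.

We write elements of $S^2\g$ as polynomials $R=\sum r_{ij}Y_iY_j$, where
$Y_i\in\g$ and $r_{ij}=r_{ji}$. The \emph{support} of $R$ is the smallest
subspace $\fh\subset\g$ with $R\in S^2\fh$. As a bilinear form on $\fh^*$, $R$ is
non-degenerate, so its inverse is a scalar product on $\fh$.

\begin{de}
An element $R=\sum r_{ij}Y_iY_j\in S^2\g$ is of symmetric type if
\begin{itemize}
\item[\rm(R1)] its support $\fh$ is a subalgebra and the scalar product on $\fh$
is invariant,
\item[\rm(R2)] $\sum r_{ij}\,Y_i\wedge Y_j=0$ in $\bigwedge^4V$ (Bianchi
identity).
\end{itemize}
\end{de}

\begin{pr}\label{PR}
The isomorphism classes of symmetric triples with $\G$-structure are in bijection
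with the $\G$-orbits of elements of symmetric type.
\end{pr}
\proof Given a triple with $\G$-structure, identify $(\fg_-,\omega)$ with
$(V,\omega_0)$. This identification is unique up to $\G$. We have
\begin{equation}\label{Einv}
\la X,[u,v]\ra=\la [X,u],v\ra,\qquad X\in\fg_+,\ u,v\in V.
\end{equation}
Since $[V,V]=\fg_+$, it follows that $\fg_+$ acts faithfully on $V$. So $\fg_+$
is a subalgebra $\fh\subset\g$. The inverse $R$ of its scalar product satisfies
(R1), and (\ref{Einv}) says that $[u,v]=\sum r_{ij}\la Y_iu,v\ra Y_j$.

Conversely, if $R$ satisfies (R1), this formula defines an $\fh$-equivariant map
$\bigwedge^2V\to\fh$, which is onto by (\ref{Einv}). We obtain a bracket on
$\fh\oplus V$ that leaves the scalar product invariant and satisfies the Jacobi
identity whenever one argument is in $\fh$. For $u,v,w,z\in V$, the cyclic sum of
$\la[[u,v],w],z\ra$ over $u,v,w$ equals
$\frac12\sum r_{ij}\la Y_i\wedge Y_j,\,u\wedge v\wedge w\wedge z\ra$. Hence the
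remaining case of the Jacobi identity is equivalent to (R2). \qed

\subsection{Consequences of Ricci-flatness}

Let $R$ be of symmetric type with support $\fh$, let $\fg=\fh\oplus V$ be its
triple, and put
\[
F:=\{v\in V\mid \fh v=0\}.
\]
We call $R$ indecomposable if $\fg$ is. The argument for the first part of the
next proposition is the one in \cite[Proposition~3.5 and Lemma~4.2]{K}.

\begin{pr}\label{PF}
All elements of $\fh$ are nilpotent on $V$. Moreover, $R$ is indecomposable if
and only if $F$ is totally isotropic.
\end{pr}
\proof The curvature tensor of $\fg$ is $(u,v,w)\mapsto-[[u,v],w]$. So (G2) says
that $\ad u\,\ad v$ has trace zero on $V$ for all $u,v\in V$. Its trace on $\fh$
equals the trace of $\ad v\,\ad u$ on $V$, and thus vanishes too. Hence the
Killing form $\kappa$ of $\fg$ is zero on $V\times V$. We also have
$\kappa(\fh,V)=0$ by parity, and $\kappa([u,v],X)=\kappa(u,[v,X])=0$ for
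$X\in\fh$. By Cartan's criterion $\fg$ is solvable, and by Lie's theorem
$\fh\subset[\fg,\fg]$ acts nilpotently.

By (\ref{Einv}), $F$ is central in $\fg$. So a non-isotropic vector of $F$ spans
a direct summand. Conversely, if $\fg$ decomposes, then one summand $\fg'$
satisfies $1\le\dim\fg'_-\le3$. A Ricci-flat curvature tensor in dimension at
most three is zero. Hence $\fg'_+=0$, and $F$ contains the non-degenerate
subspace $\fg'_-$. \qed

\section{The holonomy algebra}

Throughout this section $R$ is indecomposable and of symmetric type. Conjugation
always means conjugation by $\G$.

\subsection{Reduction to $\fn$}

\begin{lm}\label{Ln}
After conjugation, $\fh\subset\fn$.
\end{lm}
\proof By Proposition~\ref{PF} and Engel's theorem, $F$ contains a non-zero
isotropic vector. By (G1) we may assume $e_3\in F$, that is,
$\fh\subset\mathfrak s_2\ltimes\fm$. The projection to
$\mathfrak s_2\cong\mathfrak{sl}(2,\RR)$ is given by the action on
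$\Span\{e_1,e_2,e_3\}/\RR e_3$. So the image of $\fh$ consists of nilpotent
matrices, and $S_2$ conjugates it into $\RR X_2$. \qed

Assume now $\fh\subset\fn$ and write $R=\sum_{i,j=1}^6r_{ij}X_iX_j$. Since $R$ is
the inverse of the scalar product on $\fh$, the vector $R_i:=\sum_jr_{ij}X_j$ is
the unique element of $\fh$ with
\begin{equation}\label{Erow}
\la R_i,X\ra=x_i\quad\mbox{for all }X\in\fh.
\end{equation}
Among the products $X_i\wedge X_j$, only $X_1\wedge X_1$ involves $e_{1346}$.
Those that involve $e_{1234}$ are
$X_1\wedge X_6=X_3\wedge X_5=\frac12X_4\wedge X_4=\sqrt2e_{1234}$. Therefore (R2)
gives
\begin{equation}\label{EB}
r_{11}=0,\qquad r_{16}+r_{35}+r_{44}=0.
\end{equation}
(The full Bianchi identity for the stabiliser of an isotropic line is solved in
\cite[Table~1]{FK}. We do not need that computation.)

\begin{lm}\label{Lc}
Let $X\in\fn$ with $x_1\neq0$. The centraliser of $X$ in $\fn$ is
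$\RR X\oplus\fz$ if $x_2=0$, and $\RR X\oplus\RR X_6$ if $x_2\ne0$. In both cases
it is abelian.
\end{lm}
\proof We have $\fn=\RR X\oplus\fk$. For $Y\in\fk$, (\ref{Ebr}) gives
$[X,Y]\equiv x_1(y_2X_3+2y_3X_4-3y_4X_5)$ modulo $X_6$. This vanishes only if
$Y\in\fz$, and then $[X,Y]=x_2y_5X_6$. \qed

\subsection{Reduction to an abelian subalgebra of $\fk$}

\begin{pr}\label{Pab}
The holonomy algebra $\fh$ is abelian.
\end{pr}
\proof Suppose that it is not. By invariance of the scalar product, the centre
$\fz(\fh)$ equals $[\fh,\fh]^\perp$. A non-abelian nilpotent Lie algebra needs at
least two generators, so $\dim\fz(\fh)=\dim\fh/[\fh,\fh]\ge2$. The non-zero
3-form $\la[\cdot\,,\cdot],\cdot\ra$ descends to $\fh/\fz(\fh)$, so
$\dim[\fh,\fh]=\dim\fh/\fz(\fh)\ge3$. In particular, $\dim\fh\ge5$ and
$\fh\not\subset\fk$.

We apply Lemma~\ref{Lc} twice. An element of $\fh\setminus\fk$ has an abelian
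centraliser, so $\fz(\fh)\subset\fk$. Since $\fz(\fh)$ commutes with such an
element, $\fz(\fh)\subset\fz$. Thus $\fz(\fh)=\fz$. The centraliser of $\fz$ in
$\fn$ is the five-dimensional algebra $\fm$, hence $\fh=\fm$.

Now $X_5$ and $X_6$ are orthogonal to $[\fm,\fm]=\Span\{X_4,X_5,X_6\}$. Every
bracket is orthogonal to both its arguments, so $X_1\perp X_4,X_5$ and
$X_3\perp X_4,X_6$. Put $c:=\la[X_1,X_3],X_4\ra$. Permuting the three arguments
cyclically, we get
\[
c=2\la X_4,X_4\ra=3\la X_6,X_1\ra=3\la X_5,X_3\ra.
\]
Altogether, for all $X\in\fh$,
\[
\la3X_6,X\ra=cx_1,\qquad\la3X_5,X\ra=cx_3,\qquad\la2X_4,X\ra=cx_4.
\]
By (\ref{Erow}) this means $cR_1=3X_6$, $cR_3=3X_5$ and $cR_4=2X_4$. Hence
$c\,(r_{16}+r_{35}+r_{44})=8$, contradicting (\ref{EB}). \qed

\begin{pr}\label{Pk}
After conjugation, $\fh\subset\fk$.
\end{pr}
\proof Suppose that $X\in\fh$ has $x_1\ne0$. By Proposition~\ref{Pab}, $\fh$ lies
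in the centraliser of $X$. If $x_2\ne0$, then $R=aX^2+2bXX_6+cX_6^2$ with
$a,b,c\in\RR$. The first equation in (\ref{EB}) gives $a=0$, and then the second
gives $b=0$. This is impossible, since $X$ is in the support of $R$. So $x_2=0$
and $\fh\subset\RR X\oplus\fz$. An element of $S_2$ that sends $x_1X_1+x_3X_3$ to
$X_3$ maps this space into $\fk$. \qed

\section{Classification}

\subsection{Normal forms of the curvature}

\begin{pr}\label{Pnf}
Every indecomposable $R$ of symmetric type is conjugate to one of
\[
R^1_\eps:=2X_3X_6+\eps X_5^2\quad(\eps=\pm1),\qquad
R^2_\eps:=\sqrt2\,X_4X_6+\eps X_5^2\quad(\eps=0,\pm1).
\]
\end{pr}
\proof By Propositions~\ref{Pab} and \ref{Pk} we may assume that $\fh$ is an
abelian subalgebra of $\fk$. This assumption and the following two cases are
preserved by $S_1$.

\medskip\noindent{\it Case 1: $F\cap W=0$.}
Every $Y\in\fk$ has the form $Y=u_Y\wedge e_2+v_Y\wedge e_3+y_6X_6$, where
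\[
u_Y=y_2e_5+\sqrt2y_3e_4+y_4e_1,\qquad v_Y=-y_3e_5-\sqrt2y_4e_4+y_5e_1.
\]
Put $W_Y:=\Span\{u_Y,v_Y\}\subset W$. Then $Y$ annihilates $W\cap W_Y^\perp$, and
\begin{equation}\label{Ewedge}
Y\wedge Y=-2\,u_Y\wedge v_Y\wedge e_{23},\qquad Y\wedge X_6=0.
\end{equation}
The maximal abelian subalgebras of the Heisenberg algebra $\fk$ are
three-dimensional and contain $X_6$. Choose one that contains $\fh$.
Diagonalising $R$ modulo $X_6$, we find a basis $Y,Y',X_6$ of it such that
\[
R=\lambda Y^2+\lambda'Y'^2+2CX_6,\qquad C\in\Span\{Y,Y',X_6\}.
\]
Since $F\cap W=0$, we have $W_Y+W_{Y'}=W$. For the same reason $\fh$ is not
contained in $\Span\{C,X_6\}$, so we may assume $\lambda\ne0$. By (\ref{Ewedge}),
the Bianchi identity reads
\[
\lambda\,u_Y\wedge v_Y+\lambda'\,u_{Y'}\wedge v_{Y'}=0.
\]
If the first term were non-zero, $W_Y$ and $W_{Y'}$ would be the same plane and
could not span $W$. Therefore $W_Y$ is a line, $W_{Y'}$ is a plane, and
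$\lambda'=0$.

It follows that $Y=w\wedge z+y_6X_6$ with $w\in W$ and $z\in P$. Using $S_1$ we
move $z$ into $\RR e_3$. Then $u_Y=0$, that is, $Y=y_5X_5+y_6X_6$ with
$y_5\neq0$. Now $[C,Y]=0$ gives $c_2=0$. After expanding $Y^2$ and renaming
$\lambda$ and $C$, we have
\begin{equation}\label{Enf}
R=\lambda X_5^2+2CX_6,\qquad C=c_3X_3+c_4X_4+c_5X_5+c_6X_6.
\end{equation}
Here $\lambda\ne0$, and $c_3\neq0$ because $e_1\notin F$. By (\ref{Ebr}), the
following conjugations preserve the form (\ref{Enf}) and the numbers $\lambda$
and $c_3$:
\begin{itemize}
\item $\exp(sX_1)$ adds $2sc_3$ to $c_4$;
\item $\exp(sX_2)$ fixes $c_4$ and adds $s\lambda$ to $c_5$;
\item $\exp(sX_4)$ fixes $c_4$ and $c_5$ and adds $-3sc_3$ to $c_6$.
\end{itemize}
Applying them in this order, we reach $C=c_3X_3$. Finally, $D(p,q)$ multiplies
$c_3$ by $pq^3$ and $\lambda$ by $p^4q^2$. These two factors can be any non-zero
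number and any positive number, independently. So $R$ is conjugate to
$R^1_{\pm1}$.

\medskip\noindent{\it Case 2: $F\cap W\neq0$.}
Since $F$ is totally isotropic, we can use $S_1$ to arrange $e_1\in F$. For
$Y\in\fk$ we have $Ye_1=y_2e_2-y_3e_3$, so $\fh\subset\RR X_4\oplus\fz$. Now
(\ref{EB}) gives $r_{44}=0$. Hence $R\in2X_4Z+S^2\fz$ for some $Z\in\fz$. We have
$Z\ne0$, since $\fz$ annihilates the non-isotropic vector $e_4$. Using $S_2$ we
move $Z$ to $X_6$. Then $R$ has the form (\ref{Enf}) with $c_3=0$ and $c_4=1$.
The conjugations $\exp(sX_1)$ and $\exp(sX_3)$ fix $\fz$ pointwise and add
$-3sX_5$ and $3sX_6$, respectively, to $X_4$. So we can reach $C=X_4$. Finally,
$D(p,q)$ multiplies $X_4X_6$ by $p^2q^3$ and $X_5^2$ by $p^4q^2$. As before,
these factors can be prescribed independently, so $R$ is conjugate to $R^2_0$ or
$R^2_{\pm1}$. \qed

\subsection{The classification theorem}\label{Sfinal}

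The list in \cite{K} is written in terms of the following construction. Let $\fl$
be a Lie algebra and $\fa$ a pseudo-Euclidean space, and let
$\alpha\in\bigwedge^2\fl^*\otimes\fa$ and $\gamma\in\bigwedge^3\fl^*$. On
$\fd=\fl^*\oplus\fa\oplus\fl$ take the orthogonal sum of the scalar product of
$\fa$ and the dual pairing on $\fl^*\oplus\fl$. Define an antisymmetric bracket
by declaring $\fl^*\oplus\fa$ abelian and setting
\[
\begin{aligned}
{}[L,L']&=\gamma(L,L',\cdot)+\alpha(L,L')+[L,L']_\fl,\\
{}[L,a+Z]&=-\la a,\alpha(L,\cdot)\ra-Z([L,\cdot\,]_\fl)
\end{aligned}
\]
for $L,L'\in\fl$, $a\in\fa$ and $Z\in\fl^*$.

In all cases below, $\fl$ has a basis $L_1,L_2,L_3,B$ with dual basis
$Z_1,Z_2,Z_3,Z_B$, and only its non-zero brackets are listed. The space $\fa$ has
an orthogonal basis $A,A_1$ with $\la A,A\ra=-1$ and $\la A_1,A_1\ra=\eps=\pm1$,
except in item 2(b), where $\fa=\RR A$ and we put $\eps=0$. The involution is
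given by $\fd_+=\Span\{B,Z_B,A_1\}$ (omitting $A_1$ in item 2(b)) and $\fd_-=V$,
where
\[
(e_1,\dots,e_7)=(Z_1,Z_2,Z_3,A,L_1,L_2,L_3).
\]

\begin{theo}\label{T}
Each of the following sets of data defines an indecomposable symmetric triple
$\fd$ with $\G$-structure $\omega_0$.
\begin{itemize}
\item[\rm1.] $[L_2,L_3]_\fl=B$, $[B,L_3]_\fl=L_1$, \ $\eps=\pm1$,\\
$\alpha=-\sqrt2\,(Z_B\wedge Z_2)\otimes A+(Z_1\wedge Z_3)\otimes A_1$,\\
$\gamma=t\,Z_B\wedge Z_1\wedge Z_3$ with $t\in\RR$.
\item[\rm2.] $[L_2,L_3]_\fl=B$, \
$\gamma=\frac1{\sqrt2}\,Z_B\wedge Z_1\wedge Z_2$, and
\begin{itemize}
\item[\rm(a)] $\eps=\pm1$, \
$\alpha=(Z_B\wedge Z_3)\otimes A+(Z_1\wedge Z_3)\otimes A_1$, or
\item[\rm(b)] $\eps=0$, \ $\alpha=(Z_B\wedge Z_3)\otimes A$.
\end{itemize}
\end{itemize}
In item 1 the isomorphism class of $(\fd,\omega_0)$ does not depend on $t$. Every
indecomposable symmetric triple with $\G$-structure is isomorphic to exactly one
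of the five obtained by setting $t=0$. These five are pairwise non-isomorphic
even as symmetric triples.
\end{theo}
\proof It is immediate from the definitions that the bracket of $\fd$ respects
the involution, that it leaves the scalar product invariant, and that $\fd_+$ is
abelian. Comparing with the table in Section~\ref{Sroot}, we see that $\fd_+$ acts
on $V$ by
\[
Z_B\mapsto X_6,\qquad A_1\mapsto\eps X_5,\qquad
B\mapsto\begin{cases}X_3+tX_5&\mbox{in item 1,}\\
X_4/\sqrt2&\mbox{in item 2.}\end{cases}
\]
So $\fd_+$ embeds in $\g$. The inverse of its scalar product is
$2BZ_B+\eps A_1^2$, which becomes
\[
R=R^1_\eps+2tX_5X_6\ \mbox{ in item 1},\qquad R=R^2_\eps\ \mbox{ in item 2}.
\]
These elements satisfy (R1) because their supports are abelian. They satisfy (R2)
because $X_5\wedge X_5=0$ and $\fk\wedge X_6=0$. The bracket on $V\times V$ is
determined by (\ref{Einv}). Hence $\fd$ is the symmetric triple with
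$\G$-structure that Proposition~\ref{PR} attaches to $R$.

The table gives $F=\Span\{e_2,e_3\}$ in item 1 and $F=\Span\{e_1,e_2,e_3\}$ in
item 2. Both spaces are totally isotropic, so $\fd$ is indecomposable by
Proposition~\ref{PF}. The dimension of $F$ separates item 1 from item 2, and the
signature of $\fd_+$ determines $\eps$. Both are invariants of the symmetric
triple. So the five triples with $t=0$ are pairwise non-isomorphic, and by
Propositions~\ref{PR} and \ref{Pnf} they represent all isomorphism classes.

It remains to remove $t$. The element $\phi:=\exp(sX_2)\exp(\mu X_4)$ of $\G$
acts by $X_3\mapsto X_3-3\mu X_6$, \ $X_5\mapsto X_5+sX_6$ and $X_6\mapsto X_6$.
Thus
\[
\phi\cdot R^1_\eps=R^1_\eps+2\eps s\,X_5X_6+(\eps s^2-6\mu)X_6^2.
\]
For $s=\eps t$ and $\mu=\eps t^2/6$ this equals $R^1_\eps+2tX_5X_6$. \qed

\begin{re}\label{Rt}{\rm
Theorem 6.8 of \cite{K} contains the same list, but asserts that different values
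of $t$ give non-isomorphic triples. So that this point can be checked
independently of the rest of the paper, we write out the isomorphism induced by
$\phi$ from the triple with parameter $0$ to the one with parameter $t$. With
$s=\eps t$ and $\mu=\eps t^2/6$, it fixes $Z_2,Z_3,Z_B$ and maps
\[
\begin{array}{l@{\qquad}l}
Z_1\mapsto Z_1+sZ_2,& L_1\mapsto L_1+\mu Z_2,\\
A\mapsto A+\sqrt2\mu Z_3,& L_2\mapsto L_2-sL_1-\mu(Z_1+sZ_2),\\
A_1\mapsto A_1+tZ_B,& L_3\mapsto L_3+\sqrt2\mu A+\mu^2Z_3,\\
B\mapsto B-sA_1-3\mu Z_B.&
\end{array}
\]
The discrepancy arises at the end of the proof of \cite[Proposition~6.6]{K}. The
automorphism $L_2\mapsto L_2+bL_1$ of $\fl$ changes $\alpha$ by the coboundary
$b\,(Z_2\wedge Z_3)\otimes A_1$. Cancelling this coboundary also changes
$\gamma$, and shifts $t$ by $\pm b$.
}\end{re}

\begin{co}
Up to isometry, exactly five simply-connected indecomposable symmetric spaces of
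signature $(4,3)$ admit a parallel $\G$-structure, and on each of them it is
unique up to isometry. Their transvection groups are nilpotent. Their holonomy
groups are abelian, of dimension two in item {\rm2(b)} and three otherwise.
\end{co}
\proof Only nilpotency remains to be shown. On the successive quotients of
$0\subset\fl^*\subset\fl^*\oplus\fa\subset\fd$, the algebra $\fd$ acts through
the coadjoint, the trivial and the adjoint representation of the nilpotent Lie
algebra $\fl$. \qed

The nilpotency is due to Kath \cite{K}, and the dimensions of the holonomy
algebras agree with those recorded in \cite{FK}.

\end{document}
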